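\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
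\newcommand{\bbI}{{\mathbb I}}

\begin{document}
\title[Nonconventional approximations under $\phi$-mixing]
{Nonconventional Poisson and compound Poisson approximations
for all $\phi$-mixing shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kifer and Rapaport proved that for a $\psi$-mixing shift the number of
multiple returns to a long cylinder at times $d_1k,\dots,d_\ell k$ is
approximately compound Poisson, and that its limit is Poisson at each
nonperiodic point. We obtain these conclusions for all $\phi$-mixing shifts,
with no assumption on the mixing rate, and for all increasing times
$q_1(k)<\dots<q_\ell(k)$ whose gaps grow at least linearly in $k$, in
particular for polynomial times. No slower growth of the gaps suffices, and
$\phi$-mixing cannot be replaced by absolute regularity with any rate. For
$\ell\geq2$, gaps at least $k^\al$ and mixing rate $O(m^{-\gam})$, the
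Poisson limit is guaranteed if and only if $\al\gam>\min(1/\ell,1-\al)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The multiple recurrence of a measure preserving transformation $T$ to a set
$A$ is described by the nonconventional sums
\begin{equation}\label{1.1}
S^A_N=\sum_{k=1}^NX_k,\qquad X_k=\prod_{i=1}^\ell\bbI_A\circ T^{q_i(k)},
\end{equation}
whose study goes back to Furstenberg \cite{Fu}. Let $T$ be a shift with an
invariant measure $\bbP$, let $A$ be a long cylinder, and put $p=\bbP(A)$ and
$N=[tp^{-\ell}]$. Then $S_N^A$ counts rare events and one expects a law of
Poisson type.

Kifer \cite{Ki1} obtained the Poisson limit for Gibbs measures and cylinders
around almost every point. Kifer and Rapaport \cite{KR} treated arbitrary
$\psi$-mixing measures. For $q_i(k)=d_ik$ they approximated the law of $S^A_N$
by a Poisson or a compound Poisson law for every cylinder, and they deduced
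the Poisson limit at every nonperiodic point. Limits at periodic points were
studied further by Rapaport \cite{Ra}. More general times, which may depend
on $N$, appear in \cite{HK} and \cite{Ki2}. All these results assume
$\psi$-mixing.

For $\ell=1$ weaker conditions are known to suffice. Return counts under
$\phi$-mixing were studied, among other places, in \cite{AV}, \cite{KY},
\cite{Ki3}, \cite{GHV} and \cite{HP}, and hitting times under $\al$-mixing in
\cite{AS}. The compound Poisson theorems of \cite{GHV} and \cite{HP} allow
general target sets, and require summable and polynomially decaying $\phi$,
respectively. Kifer and Yang \cite{KY} point out that under $\phi$-mixing
their method does not apply to nonconventional sums. The difficulty is that
$\phi$-mixing determines the conditional probability of a visit to $A$ only up
to an additive error. If mixing is slow, this error is much larger than $p$ at
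all relevant distances, so that even the order of $\bbE S_N^A$ is not evident.

In this paper we show that the compound Poisson approximation for all
cylinders and the Poisson limit at all nonperiodic points hold for every
$\ell$ and every $\phi$-mixing measure. The increasing functions $q_i$ are
arbitrary provided that $q_{i+1}(k)-q_i(k)\geq ck$. The approximating law is
explicit, and for polynomial times which are not all linear it is
asymptotically Poisson even at periodic points. The results apply, for
instance, to aperiodic irreducible countable Markov chains with the Doeblin
condition, which need not be $\psi$-mixing (see \cite{Br}). We also show that
the linear lower bound on the gaps cannot be lowered, and we find exactly
which polynomial mixing rates compensate for gaps of order $k^\al$, $\al<1$.

The main tool is Lemma \ref{lem3.3}. It says that the additive errors,
\emph{summed} over as many as $1/p$ future times, are hardly larger than the
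bound for one of them. By stationarity we may translate the terms of
(\ref{1.1}) so that they all share one such bound. In particular, at distance
$H$ a $\phi$-mixing measure behaves on visits to $A$ like a $\psi$-mixing one
up to an error $o(1/H)$. This is just enough when $H$ is of order $N$.

Section \ref{sec2} contains the statements and Section \ref{sec3} the mixing
estimates. The compound Poisson approximations are proved in Section
\ref{sec4} and their corollaries in Section \ref{sec5}. The counterexamples
are constructed in Section \ref{sec6}.

\section{Preliminaries and main results}\label{sec2}

Let $\cA$ be a finite or countable alphabet, $T$ the left shift on
$\Om=\cA^\bbN$, and $\bbP$ a $T$-invariant probability measure with
$\sup_{a\in\cA}\bbP([a])<1$. Write $\cF_{i,j}$ for the $\sig$-algebra
generated by the coordinates from $i$ to $j$, and put
\[
\phi_m=\sup\big\{|\bbP(D|B)-\bbP(D)|:\ j\geq0,\ B\in\cF_{0,j},\
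D\in\cF_{j+m+1,\infty},\ \bbP(B)\bbP(D)>0\big\}.
\]
The measure is \emph{$\phi$-mixing} if $\phi_m\to0$. Dividing the expression
under the supremum by $\bbP(D)$ gives the coefficient $\psi_m\geq\phi_m$, and
$\psi$-mixing means that $\psi_0<\infty$ and $\psi_m\to0$.

Let $\cC_n$ be the set of cylinders $A=[a_0,\dots,a_{n-1}]$ of positive
measure. Put $A_n^\om=[\om_0,\dots,\om_{n-1}]$ and
$\Om_\bbP=\{\om:A^\om_n\in\cC_n\mbox{ for all }n\}$. A point $\om$ is
nonperiodic if $T^d\om\neq\om$ for all $d\geq1$. If $\bbP$ is $\phi$-mixing,
there is $\Gam>0$ such that
\begin{equation}\label{2.1}
\bbP(A)\leq e^{-\Gam n}\quad\mbox{for all }n\geq1\mbox{ and }A\in\cC_n
\end{equation}
(see Lemma \ref{lem3.1}). For real $m\geq0$ we then set
\[
\Phi(m)=\min\Big\{1,\ \phi_{[m/2]}+\frac{e^{-\Gam m/2}}{1-e^{-\Gam}}\Big\},
\qquad \ve(m)=\Phi(m)\ln\frac e{\Phi(m)}.
\]
Both functions take values in $(0,1]$, are nonincreasing and tend to zero.

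Throughout, $q_1<\dots<q_\ell$ are strictly increasing functions from
$\{1,2,\dots\}$ to $\bbN$ such that
\begin{equation}\label{2.2}
g(k)=\inf_{l\geq k}\ \min_{1\leq i<\ell}\big(q_{i+1}(l)-q_i(l)\big)\to\infty
\quad\mbox{as }k\to\infty.
\end{equation}
For $\ell=1$ we agree that $g(k)=k$.

We now define the approximating law. Given $A\in\cC_n$, let $p=\bbP(A)$ and let
\[
r=\pi(A)=\min\{k\geq1:A\cap T^{-k}A\neq\emptyset\}
\]
be the least period of its word. Denote by $A^{(m)}$ the cylinder of length
$n+m$ obtained by continuing this word with period $r$. Take
\emph{independent} points $\om^1,\dots,\om^\ell$, each with law $\bbP$. Call
$k\in\{1,\dots,N\}$ \emph{successful} if $T^{q_i(k)}\om^i\in A$ for all $i$.
Call two successful indices $k\leq l$ equivalent if
\begin{equation}\label{2.3}
r\mbox{ divides }m_i=q_i(l)-q_i(k)\quad\mbox{and}\quad
T^{q_i(k)}\om^i\in A^{(m_i)}\quad\mbox{for all }i.
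\end{equation}
This says that $A$ occurs in $\om^i$ at each of the places
$q_i(k),q_i(k)+r,\dots,q_i(l)$, so it is an equivalence relation. Its classes
will be called \emph{clusters}. Let $\la_j$ be the expected number of clusters
with $j$ elements, and let $\nu_N^A$ be the compound Poisson law with the
generating function
\begin{equation}\label{2.4}
\exp\Big(\sum_{j\geq1}\la_j(z^j-1)\Big).
\end{equation}
We write $\cL(X)$ for the law of $X$, $P_t$ for the Poisson law with mean $t$,
and $d_{TV}(\mu,\nu)=\sup_{L\subset\bbN}|\mu(L)-\nu(L)|$.

\begin{theorem}\label{thm2.1}
Let $\bbP$ be $\phi$-mixing and let $g(k)\geq ck$ for some $c>0$ and all $k$.
For each $t>0$ there is $C<\infty$ such that for all $n\geq1$ and $A\in\cC_n$,
with $p=\bbP(A)$ and $N=[tp^{-\ell}]$,
\begin{equation}\label{2.5}
d_{TV}\big(\cL(S_N^A),\nu_N^A\big)\leq C\cE(A),\quad\mbox{where}\quad
\cE(A)=\Phi(n/2)+\sqrt{\ve(p^{-1/2})}.
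\end{equation}
In particular, the left hand side tends to zero as $n\to\infty$ uniformly in
$A\in\cC_n$.
\end{theorem}

Since $p^{-1/2}\geq e^{\Gam n/2}$, the error $\cE(A)$ is exponentially small in
$n$, or $O(n^{-\gam})$, or $O((\ln n)^{-\gam})$, whenever $\phi_n$ has the
respective property. We do not claim that (\ref{2.5}) is the optimal bound,
and for $\psi$-mixing measures the error terms of \cite{KR} can be smaller.

\begin{corollary}\label{cor2.2}
Assume the conditions of Theorem \ref{thm2.1} and put
$\Delta_k=\max_i(q_i(k+1)-q_i(k))$. Then
\begin{equation}\label{2.6}
d_{TV}\big(\cL(S^A_N),P_t\big)\leq C\Big(\cE(A)+p^\ell\sum_{k=1}^N
\Phi\big(\max(\pi(A),\Delta_k)\big)\Big).
\end{equation}
Consequently, with $A=A_n^\om$ and $n\to\infty$, the law of $S^A_N$ converges
to $P_t$ for every nonperiodic $\om\in\Om_\bbP$. If $\Delta_k\to\infty$, for
instance if the $q_i$ are polynomials and $\deg q_\ell\geq2$, then this holds
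for every $\om\in\Om_\bbP$.
\end{corollary}

For linear times the parameters can be written in closed form. Let
$\tau_A=\min\{k\geq1:X_k=1\}$.

\begin{corollary}\label{cor2.3}
Let $\bbP$ be $\phi$-mixing and let $q_i(k)=d_ik$ with integers
$1\leq d_1<\dots<d_\ell$. For $A\in\cC_n$ let $\ka$ be the least positive
integer such that $\pi(A)$ divides every $d_i\ka$, and put
\[
u_j=\prod_{i=1}^\ell\bbP\big(A^{(jd_i\ka)}\,\big|\,A\big)\quad(j\geq0),
\qquad\rho_A=u_1.
\]
Then the numbers $t(u_{j-1}-2u_j+u_{j+1})$, $j\geq1$, are nonnegative, and
(\ref{2.5}) remains true when they replace $\la_j$ in (\ref{2.4}). Moreover,
$\sup_{n}\sup_{A\in\cC_n}\rho_A<1$ and
\begin{equation}\label{2.7}
\big|\bbP\{p^\ell\tau_A>t\}-e^{-(1-\rho_A)t}\big|\leq C\cE(A).
\end{equation}
\end{corollary}

The quantities $\ka$ and $\rho_A$ are those of \cite{KR}. Second differences
of $u_j$ appear, under $\psi$-mixing, in the computations of \cite{Ra}.

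Gaps of sublinear growth are admissible when more is known about mixing.

\begin{theorem}\label{thm2.4}
Let $\bbP$ be $\phi$-mixing and assume one of the following conditions:
\begin{itemize}
\item[(a)] $k^{1/\ell}\Phi(g(k)/4)\to0$ as $k\to\infty$;
\item[(b)] $\sum_{k\geq1}\ve(g(k)/8)/g(k)<\infty$;
\item[(c)] $\bbP$ is $\psi$-mixing and $g(k)/\ln k\to\infty$.
\end{itemize}
Then for each $t>0$, with $N=[t(\bbP(A))^{-\ell}]$,
\[
\lim_{n\to\infty}\ \sup_{A\in\cC_n}d_{TV}\big(\cL(S^A_N),\nu_N^A\big)=0,
\]
and both convergence assertions of Corollary \ref{cor2.2} hold.
\end{theorem}

Case (c) is included because it follows from the same proof; for the Poisson
limit in this case see \cite{KR}. It contrasts with the next result, by which
the gap condition of Theorem \ref{thm2.1} cannot be replaced by any weaker
growth condition.

\begin{theorem}\label{thm2.5}
Let $\ell\geq2$ and let $G\geq1$ be a nondecreasing function with
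$\liminf_{k\to\infty}G(k)/k=0$. There exist functions $q_i$ satisfying
(\ref{2.2}) with $g\geq G$, a $\phi$-mixing measure $\bbP$ on an alphabet of
three letters, and a nonperiodic point $a\in\Om_\bbP$ such that, with
$A=A_n^a$ and $N=[(\bbP(A))^{-\ell}]$,
\begin{equation}\label{2.8}
\limsup_{n\to\infty}\bbP\{S_N^A=0\}\geq\tfrac12>P_1\{0\}.
\end{equation}
If $G(k)=k^\al$ with $0<\al<1$ and $0<\al\gam\leq\min(1/\ell,1-\al)$, then one
can have in addition $\phi_m=O(m^{-\gam})$.
\end{theorem}

Suppose that $g(k)\geq k^\al$ and $\phi_m=O(m^{-\gam})$. Then (a) holds if
$\al\gam>1/\ell$ and (b) holds if $\al\gam>1-\al$. So Theorems \ref{thm2.4}
and \ref{thm2.5} settle the whole range of exponents, boundary included.

\begin{corollary}\label{cor2.6}
Let $\ell\geq2$ and $\al,\gam>0$. The Poisson limit holds at all nonperiodic
points of $\Om_\bbP$, for all $\bbP$ with $\phi_m=O(m^{-\gam})$ and all $q_i$
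with $g(k)\geq k^\al$, if and only if $\al\gam>\min(1/\ell,1-\al)$.
\end{corollary}

Finally, let $\beta_m$ be the supremum over $j$ of the total variation
distance between the joint law of $(\om_x)_{x\leq j}$ and $(\om_x)_{x>j+m}$
and the product of their laws. The condition $\beta_m\to0$ (absolute
regularity) is weaker than $\phi$-mixing, and it does not suffice at any rate.

\begin{proposition}\label{prop2.7}
Let $\ell\geq1$ and $q_i(k)=ik$, and let $b_m>0$, $m\geq0$, be arbitrary.
There exist an invariant measure $\bbP$ on a countable alphabet with
$\beta_m\leq b_m$ for all $m$, and a nonperiodic $a\in\Om_\bbP$, such that
$S_N^A\to0$ in probability for $A=A^a_n$, $N=[t(\bbP(A))^{-\ell}]$ and every
$t>0$.
\end{proposition}

\section{Auxiliary lemmas}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} the measure $\bbP$ is $\phi$-mixing, and we
pass to its two-sided stationary extension, which has the same coefficients.
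Fix $A\in\cC_n$ and put $I_x=\bbI_A\circ T^x$ for each site $x\in\bbZ$. For
$J\subset\bbZ$ let $I_J=(I_x)_{x\in J}$ and $\cG_J=\sig(I_J)$; we write
$\cG_{\leq x}$ and $\cG_{\geq x}$ when $J$ is a half-line. Constants $C$ may
depend on $\bbP,\ell,t$ and $c$, but never on $n$ or $A$.

The first lemma shows that the process $(I_x)$ is $\phi$-mixing uniformly in
$A$. The bound (\ref{2.1}) is well known (see \cite{GS} and
\cite[Lemma 3.1]{KY}).

\begin{lemma}\label{lem3.1}
The bound (\ref{2.1}) holds for some $\Gam>0$. For all integers $m\geq1$ and
$x$,
\begin{equation}\label{3.1}
|\bbP(D|\cG_{\leq x})-\bbP(D)|\leq\Phi(m)\quad\mbox{a.s. for each }
D\in\cG_{\geq x+m},
\end{equation}
and
\begin{equation}\label{3.2}
\bbP(A^{(m)}|A)\leq\Phi(m).
\end{equation}
\end{lemma}
\begin{proof}
Choose $h\geq1$ with $\vartheta=\sup_a\bbP([a])+\phi_{h-1}<1$. Keeping only
the letters of a word at the places $0,h,2h,\dots$ we obtain
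$\bbP(A)\leq\vartheta^{n/h}$, which is (\ref{2.1}).

Now let $h=[m/2]$. To prove (\ref{3.1}) we may, by stationarity, take $x=0$
and let $I_y$ indicate that the word of $A$ \emph{ends} at $y$. Then
$\cG_{\leq0}\subset\cF_{-\infty,0}$. Let $E$ be the event that
$\om_{h+1}\dots\om_y$ is a suffix of this word for some $y$ with
$m\leq y<h+n$. By (\ref{2.1}),
\[
\bbP(E)\leq\sum_{y\geq m}e^{-\Gam(y-h)}\leq e^{-\Gam m/2}(1-e^{-\Gam})^{-1}.
\]
Outside $E$ we have $I_y=0$ for $m\leq y<h+n$, while $E$ and the $I_y$ with
$y\geq h+n$ are $\cF_{h+1,\infty}$-measurable. Hence
$D\cup E\in\cF_{h+1,\infty}$, and so
$\bbP(D|\cG_{\leq0})\leq\bbP(D)+\bbP(E)+\phi_h$. The same inequality for the
complement of $D$ gives (\ref{3.1}).

Finally, $A^{(m)}\subset A\cap T^{-n-h}D$ for a cylinder $D$ of length
$m-h\geq m/2$, which gives (\ref{3.2}).
\end{proof}

We will use (\ref{3.1}) together with Markov's inequality in the following
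form. If $J\subset(-\infty,x]$ and $J'\subset[x+m,\infty)$ are finite,
$f\geq0$, $b>0$ and $\bar f(u)=\bbE f(u,I_{J'})$, then
\begin{equation}\label{3.3}
\bbP\big(f(I_J,I_{J'})\geq b\,\big|\,\cG_{\leq x}\big)\leq
\Phi(m)+b^{-1}\bar f(I_J).
\end{equation}
Fix an integer $m_0\geq1$ with $\Phi(m_0)\leq1/4$. The next lemma is the
classical stopping argument of Hoffmann-J\o rgensen type. Its usefulness for
$\phi$-mixing sequences without a rate is known from Peligrad's work
\cite{Pe}.

\begin{lemma}\label{lem3.2}
Let $\zeta_y\in\{0,1\}$ be $\cG_{\leq y}$-measurable and vanish for all $y$
outside a finite set. Let $b\geq1$ be an integer. If
$\bbP(\sum_{y>x}\zeta_y\geq b|\cG_{\leq x})\leq1/2$ for all $x$, then
$\bbP(\sum_{y>x}\zeta_y\geq vb|\cG_{\leq x})\leq2^{-v}$ for all $x$ and all
integers $v\geq0$.
\end{lemma}
\begin{proof}
To pass from $v\geq1$ to $v+1$, decompose according to the first site $x'$ at
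which $\sum_{x<y\leq x'}\zeta_y=vb$ and apply the hypothesis at $x'$.
\end{proof}

A \emph{cut} is a triple $\sig=(B,J,J')$, where $J,J'\subset\bbZ$ are finite
and nonempty, $B\in\cG_J$, and the \emph{width} $\min J'-\max J$ is positive.
With $y=\min J'$ we put
\[
\del(\sig)=\sum_{u}\sum_{v:\,v_y=1}\big|\bbP(B,\,I_J=u,\,I_{J'}=v)-
\bbP(B,\,I_J=u)\,\bbP(I_{J'}=v)\big|,
\]
where $u\in\{0,1\}^J$ and $v\in\{0,1\}^{J'}$. In particular,
\begin{equation}\label{3.4}
\bbP(B,\,I_y=1)\leq p\,\bbP(B)+\del(\sig).
\end{equation}

\begin{lemma}\label{lem3.3}
Let $m>0$ and let $Y\subset[m,\infty)$ be a finite set of integers. For each
$y\in Y$ let $\sig_y=(B_y,J_y,J_y')$ be a cut of width at least $y$. Then
\begin{equation}\label{3.5}
\sum_{y\in Y}\del(\sig_y)\leq C\ve(m)\Big(1+p\sum_{y\in Y}\bbP(B_y)\Big).
\end{equation}
Consequently, for each integer $H\geq1$ and each cut $\sig=(B,J,J')$ of width
at least $H$,
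\begin{equation}\label{3.6}
\del(\sig)\leq C\ve(H/2)\big(p\,\bbP(B)+H^{-1}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $Y'\subset Y$, let $D\in\cG_{\leq0}$ have positive probability, and let
$F$ be $\cG_{\geq m}$-measurable with $|F|\leq Z=\sum_{y\in Y'}I_y$. We claim
that
\begin{equation}\label{3.7}
|\bbE(F|D)-\bbE F|\leq C\ve(m)\quad\mbox{provided}\quad p|Y'|\leq1.
\end{equation}
By (\ref{3.3}), given $\cG_{\leq x}$ the sum of $I_y$ over
$Y'\cap[x+m_0,\infty)$ is at least 4 with probability at most $1/2$. Hence
Lemma \ref{lem3.2} applies with $b=m_0+4$ and gives
$\bbP(Z\geq vb|D)\leq2^{-v}$. It follows that
$\bbE((Z-vb)^+|D)\leq2b\,2^{-v}$, and the same holds without conditioning.
Truncating $F$ at $\pm vb$ and applying (\ref{3.1}) to the truncated variable,
we obtain
\[
|\bbE(F|D)-\bbE F|\leq2vb\,\Phi(m)+4b\,2^{-v}.
\]
The choice $v=\lceil\log_2(1/\Phi(m))\rceil$ proves (\ref{3.7}).

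By stationarity we can translate each cut separately so that $\min J_y'=y$.
Then $J=\bigcup_yJ_y\subset(-\infty,0]$. For an atom $D$ of $\cG_J$ of positive
probability let $Y(D)=\{y:D\subset B_y\}$. Define $F_{y,D}$ on the event
$\{I_{J'_y}=v\}$ to be $v_y$ times the sign of
$\bbP(I_{J'_y}=v|D)-\bbP(I_{J'_y}=v)$. Then $F_{y,D}$ is
$\cG_{\geq m}$-measurable, $|F_{y,D}|\leq I_y$, and by the triangle inequality
\[
\sum_{y\in Y}\del(\sig_y)\leq\sum_D\bbP(D)\sum_{y\in Y(D)}
\big(\bbE(F_{y,D}|D)-\bbE F_{y,D}\big).
\]
Split $Y(D)$ into at most $1+2p|Y(D)|$ sets of cardinality at most $1/p$ and
apply (\ref{3.7}) to each of them. Since
$\sum_D\bbP(D)|Y(D)|=\sum_y\bbP(B_y)$, this gives (\ref{3.5}).

For (\ref{3.6}) take $\sig_y=\sig$ for all integers $y\in[H/2,H]$ and divide
by their number, which is at least $H/2$.
\end{proof}

Let $\theta(H)$ be the least number such that
\begin{equation}\label{3.8}
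\del(B,J,J')\leq\theta(H)\big(p\,\bbP(B)+p^\ell\big)
\end{equation}
for all cuts of width at least $H$. From (\ref{3.6}), (\ref{3.1}) and the
definition of $\psi_m$ we obtain, respectively,
\begin{equation}\label{3.9}
\theta(H)\leq C\ve(H/2)\Big(1+\frac1{Hp^\ell}\Big),\qquad
\theta(H)\leq\frac{2\Phi(H)}p,\qquad\theta(H)\leq\psi_{H-n},
\end{equation}
the last one for $H\geq n$.

For the rest of this section let $K,H\geq1$ be integers such that
\begin{equation}\label{3.10}
g(K)\geq3H\quad\mbox{and}\quad\theta(H)\leq1.
\end{equation}
By (\ref{3.4}) and (\ref{3.8}), if $B$ depends on finitely many $I_x$ with
$x\leq y-H$, then
\begin{equation}\label{3.11}
\bbP(B,\,I_y=1)\leq2p\,\bbP(B)+\theta(H)p^\ell.
\end{equation}
By induction this gives
\begin{equation}\label{3.12}
\bbE\prod_{i<h\leq j}I_{q_h(l)}\leq(3p)^{j-i}\quad\mbox{for }l>K
\mbox{ and }0\leq i\leq j\leq\ell.
\end{equation}
We call $q_1(l),\dots,q_\ell(l)$ the sites of the index $l$, and we put
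\[
X_l^{(j)}=\prod_{h\leq j}I_{q_h(l)},\qquad X_l^{(0)}=1,\qquad
W_j(U)=\sum_{l\in U}X_l^{(j)}.
\]
The following tail bound will be strong enough to survive conditioning on an
event of probability of order $p^\ell$.

\begin{lemma}\label{lem3.4}
There are constants $C_0,\dots,C_\ell$, depending only on $\bbP$ and $\ell$,
such that under (\ref{3.10}), for every finite set $U$ of integers greater
than $K$, every integer $s$ with $1\leq s\leq1/p$, and $0\leq j\leq\ell$,
\[
\bbP\big\{W_j(U)>C_j(|U|p^j+s)\big\}\leq C_js^je^{-s}.
\]
\end{lemma}
\begin{proof}
For $j=0$ take $C_0=1$. Let $j\geq1$ and assume the assertion for all $i<j$.
Split $U$ into $s$ consecutive, possibly empty, groups $U_1,\dots,U_s$ of
cardinality at most $|U|/s+1$. Put
\[
\mu=|U|p^j/s+1\quad\mbox{and}\quad w_i=C_i\big((|U|/s+1)p^i+s\big)
\quad(0\leq i<j).
\]
Since $sp\leq1$, we have $w_ip^{j-i}\leq2C_i\mu$. By the induction hypothesis
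the event
\[
E=\{W_i(U_a)\leq w_i\mbox{ for all }i<j\mbox{ and }a\leq s\}
\]
has probability at least $1-Cs^je^{-s}$.

Fix $a$. Let $E_x\in\cG_{\leq x}$ be the event that
$W_i(\{l\in U_a:q_i(l)\leq x\})\leq w_i$ for all $i$ with $1\leq i<j$. These
events decrease in $x$ and contain $E$. For $y=q_j(l)$ with $l\in U_a$ put
$\zeta_y=X_l^{(j)}\bbI_{E_y}$, and put $\zeta_y=0$ for other $y$. We check the
hypothesis of Lemma \ref{lem3.2} at a site $x$.

Outside $E_x$ the sum $\sum_{y>x}\zeta_y$ vanishes. At most $\ell m_0$ indices
have a site in $(x,x+m_0)$. For any other $l\in U_a$ with $q_j(l)>x$ write
\[
X_l^{(j)}=X_l^{(i)}\prod_{i<h\leq j}I_{q_h(l)},
\]
where $i<j$ is the number of sites of $l$ not exceeding $x$. Let $f$ be the
sum of these products. In the notation of (\ref{3.3}), by (\ref{3.12}) we have
$\bar f\leq\sum_{i<j}w_i(3p)^{j-i}\leq C'\mu$ on $E_x$. So (\ref{3.3}) gives
the hypothesis of Lemma \ref{lem3.2} with $b=\ell m_0+\lceil4C'\mu\rceil$.

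Let $W_a^*=\sum_y\zeta_y$. Since $q_j$ increases, $W_1^*,\dots,W^*_{a-1}$
depend only on sites preceding $q_j(U_a)$. Therefore Lemma \ref{lem3.2} yields
\[
\bbE\big(e^{W^*_a/(2b)}\,\big|\,W_1^*,\dots,W^*_{a-1}\big)\leq
\sum_{v\geq0}e^{(v+1)/2}2^{-v}<e^3,
\]
and so $\bbP\{\sum_aW_a^*\geq8bs\}\leq e^{3s-4s}=e^{-s}$. On $E$ we have
$\sum_aW^*_a=W_j(U)$. As $8bs\leq C(|U|p^j+s)$, the induction is complete.
\end{proof}

\section{Compound Poisson approximation}\label{sec4}

\subsection{A general estimate}
Theorems \ref{thm2.1} and \ref{thm2.4} will follow from the next bound by a
choice of parameters. As in the Chen--Stein method \cite{AGG} used in
\cite{KR}, we condition on $X_k=1$ and separate the other indices into near
and distant ones. Here only indices greater than $k$ will be involved.

\begin{proposition}\label{prop4.1}
Let $n\geq2$, $A\in\cC_n$ and $N=[tp^{-\ell}]$. Let $K,H\geq1$ be integers
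with $g(K)\geq3H$, and put $R=\min(H,[n/2])$. Then, with $C$ independent of
$K$ and $H$,
\begin{equation}\label{4.1}
d_{TV}\big(\cL(S^A_N),\nu^A_N\big)\leq C\Big(\sum_{k\leq K}\bbE X_k+
(K+H)p^\ell+\theta(H)+\Phi(R)\Big).
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $\theta(H)\leq1$, so that (\ref{3.10}) holds. Put
$\Lambda=Hp^\ell+\theta(H)+\Phi(R)$. Since $\Phi(R)\geq e^{-\Gam n/4}$, it
follows from (\ref{2.1}) that
\begin{equation}\label{4.2}
Rp+\sqrt p\leq C\Phi(R)\leq C\Lambda.
\end{equation}
For a power series in $z$, or a signed measure on a finite set, let
$\|\cdot\|$ be the sum of the absolute values of its coefficients. This norm
is submultiplicative. The distance in this norm between two probability
generating functions is twice the distance $d_{TV}$ between their laws.

Write $S(U)=\sum_{l\in U}X_l$, $S_{>k}=S(\{k+1,\dots,N\})$ and
$G_k=\bbE z^{S_{>k}}$. In the independent model of Section \ref{sec2} let
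$\tilde X_k$ indicate that $k$ is successful. In that case let $Z_k$ be the
number of elements of its cluster which exceed $k$. Put
\[
h_k=(z-1)\,\bbE\big(\tilde X_kz^{Z_k}\big),\quad\mbox{so that}\quad
\|h_k\|\leq2p^\ell.
\]
On a cluster of size $j$ the variable $Z_k$ takes each of the values
$0,\dots,j-1$ once. Hence
\begin{equation}\label{4.3}
\sum_{k=1}^Nh_k=\sum_{j\geq1}\la_j(z^j-1).
\end{equation}
In Steps 1--3 we prove that
\begin{equation}\label{4.4}
\big\|\bbE(X_kz^{S_{>k}})-\bbE(\tilde X_kz^{Z_k})\,G_k\big\|\leq
Cp^\ell\Lambda\quad\mbox{for }K<k\leq N.
\end{equation}

Fix such a $k$, put $x_i=q_i(k)$, and consider the integer intervals
\begin{gather*}
L_i=[x_i,x_i+R]\quad(i\leq\ell),\qquad
M_i=[x_i+2H,\,x_{i+1}-H]\quad(i<\ell),\\
M_\ell=[x_\ell+2H,\,q_\ell(N)+2H].
\end{gather*}
They come in the order $L_1,M_1,\dots,L_\ell,M_\ell$, at successive distances
at least $H$. Let $M=\bigcup_iM_i$. Divide $\{k+1,\dots,N\}$ into three sets:
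\[
\cN=\{l:q_i(l)\in L_i\mbox{ for all }i\},\qquad
\cM=\{l:q_i(l)\in M\mbox{ for all }i\},
\]
and the set $U$ of the remaining indices. Each $l\in\cN\cup U$ has a site in
$\bigcup_i(x_i-H,x_i+2H)$. Since the $q_i$ are injective,
\begin{equation}\label{4.5}
|\cN\cup U|\leq3\ell^2H.
\end{equation}

\emph{Step 1: removing $U$.} We show that
\begin{equation}\label{4.6}
\bbP\{X_k=1,\ S(U)\geq1\}\leq Cp^\ell\Lambda.
\end{equation}
Let $U'=\{l\in U:q_\ell(l)\leq x_\ell+R\}$, so that $|U'|\leq R$. For
$l\in U'$ let $i(l)$ be the largest $i$ with $q_i(l)>x_i+R$. It exists because
$l\notin\cN$, and it is less than $\ell$. For $i=i(l)$ we have
\[
x_i+R<q_i(l)\leq q_{i+1}(l)-3H\leq x_{i+1}-2H.
\]
Let $B_i$ be the event that $X_k^{(i)}=1$ and $I_{q_i(l)}=1$ for some
$l\in U'$ with $i(l)=i$. By (\ref{3.3}) and (\ref{3.12}),
$\bbP(B_i)\leq(3p)^i(\Phi(R)+Rp)$. Applying (\ref{3.11}) successively at
$x_{i+1},\dots,x_\ell$ and using (\ref{4.2}), we obtain
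\[
\bbP\{X_k=1,\ S(U')\geq1\}\leq\sum_{i<\ell}\bbP(B_i,\,X_k=1)\leq
Cp^\ell\Lambda.
\]

Now let $U''=U\setminus U'$. At most $\ell R$ indices $l\in U''$ have a site
in $(x_\ell,x_\ell+R]$. For these we use $X_l\leq I_{q_\ell(l)}$, where
$q_\ell(l)>x_\ell+R$. For each other $l\in U''$ there is $j<\ell$ such that
its first $j$ sites are at most $x_\ell$ and the rest exceed $x_\ell+R$. Thus
(\ref{3.3}) and (\ref{3.12}) give
\[
\bbP\big(S(U'')\geq1\,\big|\,\cG_{\leq x_\ell}\big)\leq\Phi(R)+\ell Rp+
\sum_{j=0}^{\ell-1}(3p)^{\ell-j}W_j(U'').
\]
Apply Lemma \ref{lem3.4} with $s=[p^{-1/2}]$. By (\ref{4.5}), the last sum is
at most $C(Hp^\ell+\sqrt p)$ outside an event of probability at most
$Cs^\ell e^{-s}\leq Cp^{\ell+1}$. As $X_k$ is $\cG_{\leq x_\ell}$-measurable,
\[
\bbP\{X_k=1,\ S(U'')\geq1\}\leq C\Lambda\,\bbE X_k+Cp^{\ell+1}\leq
Cp^\ell\Lambda,
\]
and (\ref{4.6}) follows.

\emph{Step 2: decoupling.} For a finite set of sites $J$ define a measure on
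$\{0,1\}^J$ by
\[
\mu_J(u)=\bbP\{I_J=u\mbox{ and }I_{x_i}=1\mbox{ for all }x_i\in J\}.
\]
Each $\mu_{L_i}$ has mass $p$, and each $\mu_{M_i}$ has mass 1. If $J$ is the
union of our intervals preceding $M_i$, then by (\ref{3.1}) and (\ref{3.12}),
\[
\|\mu_{J\cup M_i}-\mu_J\otimes\mu_{M_i}\|\leq2\Phi(H)(3p)^i.
\]
If $i\geq2$ and $J$ is the union of the intervals preceding $L_i$, then by
(\ref{3.8}) and (\ref{3.12}),
\[
\|\mu_{J\cup L_i}-\mu_J\otimes\mu_{L_i}\|=
\del\big(\{X_k^{(i-1)}=1\},J,L_i\big)\leq\theta(H)(3p)^i.
\]
In both cases the product of the masses of the subsequent intervals is
$p^{\ell-i}$. Also $\|\mu_M-\bigotimes_i\mu_{M_i}\|\leq2\ell\Phi(H)$ by
(\ref{3.1}). Detaching the intervals one at a time from the right, we obtain
\[
\|\mu_{L_1\cup\dots\cup L_\ell\cup M}-\mu_{L_1}\otimes\dots\otimes
\mu_{L_\ell}\otimes\mu_M\|\leq Cp^\ell\Lambda.
\]
Take the images of both measures under $S(\cN)+S(\cM)$. With
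$\tilde S(\cN)=\sum_{l\in\cN}\tilde X_l$ this gives
\begin{equation}\label{4.7}
\big\|\bbE(X_kz^{S(\cN)+S(\cM)})-\bbE(\tilde X_kz^{\tilde S(\cN)})\,
\bbE z^{S(\cM)}\big\|\leq Cp^\ell\Lambda.
\end{equation}
Furthermore, by (\ref{3.12}) and (\ref{4.5}),
\begin{equation}\label{4.8}
\|\bbE z^{S(\cM)}-G_k\|\leq2\,\bbE S(\cN\cup U)\leq CHp^\ell.
\end{equation}

\emph{Step 3: identifying the cluster.} Suppose that $k$ and $l\in\cN$ are
both successful. Then each $m_i=q_i(l)-q_i(k)$ is a period of the word of $A$,
and $r\leq m_i\leq n/2$. By the Fine--Wilf theorem \cite{FW}, a word of length
$n$ with periods $r$ and $m$, where $r+m\leq n$, has period $\gcd(r,m)$. As
$r$ is the least period, it divides $m_i$. The two overlapping occurrences of
$A$ in $\om^i$ then form an occurrence of $A^{(m_i)}$. So (\ref{2.3}) holds
and $l$ belongs to the cluster of $k$.

Conversely, if this cluster contains an index $l>k$ outside $\cN$, then
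$T^{x_i}\om^i\in A^{(R)}$ for some $i$. Hence by (\ref{3.2}),
\begin{equation}\label{4.9}
\big\|\bbE(\tilde X_kz^{\tilde S(\cN)})-\bbE(\tilde X_kz^{Z_k})\big\|\leq
2\ell p^\ell\Phi(R).
\end{equation}
Now (\ref{4.4}) follows from (\ref{4.6})--(\ref{4.9}).

\emph{Step 4: summation.} We have
$G_{k-1}=G_k+(z-1)\bbE(X_kz^{S_{>k}})$ and
$\|e^{h_k}-1-h_k\|\leq Cp^{2\ell}$. Therefore, using (\ref{4.4}) when $k>K$,
\[
\|G_{k-1}-e^{h_k}G_k\|\leq
\begin{cases}Cp^\ell\Lambda&\mbox{if }k>K,\\
2\,\bbE X_k+Cp^\ell&\mbox{if }k\leq K.\end{cases}
\]
Since $G_N=1$,
\[
G_0-e^{h_1+\dots+h_N}=\sum_{k=1}^Ne^{h_1+\dots+h_{k-1}}
\big(G_{k-1}-e^{h_k}G_k\big).
\]
Each factor $e^{h_1+\dots+h_{k-1}}$ has norm at most $e^{2t}$. In view of
(\ref{4.3}) this proves (\ref{4.1}).
\end{proof}

\subsection{Proof of Theorem \ref{thm2.1}}
We may assume that $c\leq1$ and, since $\Phi>0$, that $n$ is large. Put
\[
m=p^{-1/2},\quad\eta=\sqrt p+\sqrt{\ve(m)},\quad
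H=\lceil2\eta p^{-\ell}\rceil,\quad K=\lceil3H/c\rceil.
\]
Then $g(K)\geq3H$ and $(K+H)p^\ell\leq C\eta$. Also $H\geq2m\geq n/2$, so that
$R=[n/2]$ and $\Phi(R)\leq C\Phi(n/2)$. By the first bound in (\ref{3.9}),
\[
\theta(H)\leq C\ve(m)(1+\eta^{-1})\leq C\eta.
\]

It remains to bound $\sum_{k\leq K}\bbE X_k$. Applying (\ref{3.6}) to each
term would lead to the series $\sum_k\ve(k)/k$, which may diverge. We use
instead (\ref{3.5}), which treats all scales at once. The indices $k\leq m/c$
contribute at most $pm/c=\sqrt p/c$. Put
\[
\Sigma_j=\sum_{m/c<k\leq K}\bbE X_k^{(j)},\quad\mbox{so that}\quad
\Sigma_1\leq Kp.
\]
For $2\leq j\leq\ell$ and $k>m/c$ the cut
\[
\big(\{X_k^{(j-1)}=1\},\ \{q_1(k),\dots,q_{j-1}(k)\},\ \{q_j(k)\}\big)
\]
has width at least $y(k)=\lceil ck\rceil\geq m$. The map $k\mapsto y(k)$ is
injective on each residue class modulo $\lceil1/c\rceil$. Applying (\ref{3.4})
and (\ref{3.5}) to each class, we obtain
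$\Sigma_j\leq C(p\Sigma_{j-1}+\ve(m))$. Hence
$\Sigma_\ell\leq C(Kp^\ell+\ve(m))\leq C\eta$.

Thus the right hand side of (\ref{4.1}) is at most $C(\eta+\Phi(n/2))$. Since
$\sqrt p\leq\Phi(n/2)$, this is (\ref{2.5}). \qed

\subsection{Proof of Theorem \ref{thm2.4}}
Here we prove the approximation by $\nu^A_N$. The convergence assertions are
deduced from it in Section \ref{sec5.1}. Fix $\eta\in(0,1)$ and put
\[
K=[\eta p^{-\ell}],\qquad H=[\min(g(K),K)/3].
\]
All limits below are taken as $n\to\infty$, and by (\ref{2.1}) they are
uniform in $A\in\cC_n$. We have $K,H,R\to\infty$ and $(K+H)p^\ell\leq2\eta$.

First we check that $\theta(H)\to0$. For those $A$ with $g(K)\geq K$ the first
bound in (\ref{3.9}) gives $\theta(H)\leq C\ve(H/2)/\eta\to0$. For the other
$A$ we have $H\geq g(K)/4$ when $n$ is large. In case (a) the second bound
gives
\[
\theta(H)\leq C\eta^{-1/\ell}K^{1/\ell}\Phi(g(K)/4)\to0.
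\]
In case (b) the terms of the series are nonincreasing, hence $o(1/k)$, and the
first bound gives
\[
\theta(H)\leq C\ve(H/2)+C\eta^{-1}K\ve(g(K)/8)/g(K)\to0.
\]
In case (c) we have $H-n\to\infty$ by (\ref{2.1}), and the third bound applies.

Next we estimate $\Sigma=\sum_{k\leq K}\bbE X_k$, allowing $C$ to depend on
$g$ as well. In case (a), by (\ref{3.1}),
\[
\bbE X_k\leq p\big(p+\Phi(g(k))\big)^{\ell-1}\leq
C\big(p^\ell+pk^{-1+1/\ell}\big),
\]
and so $\Sigma\leq C\eta^{1/\ell}$. In case (b) we combine (\ref{3.4}) and
(\ref{3.6}) with the bound $\bbE X_k\leq p$ to get
\[
\bbE X_k\leq Cp^\ell+C\min\big\{p,\ \ve(g(k)/2)/g(k)\big\}.
\]
So $\Sigma\leq C\eta+o(1)$ by dominated convergence. In case (c), for large
$n$ and all $k>p^{-1/2}$ we have $g(k)\geq n$, whence
$\bbE X_k\leq(1+\psi_0)^\ell p^\ell$. So $\Sigma\leq\sqrt p+C\eta$.

In each case the upper limit of the right hand side of (\ref{4.1}) is at most
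$C\eta^{1/\ell}$, and it remains to let $\eta\to0$. \qed

\section{Poisson approximation and the linear case}\label{sec5}

We keep the notation $h_k$, $Z_k$, and use (\ref{4.3}) together with the
inequality $\|e^f-e^{f'}\|\leq e^{2t}\|f-f'\|$, valid when
$\|f\|,\|f'\|\leq2t$.

\subsection{Proof of Corollary \ref{cor2.2}}\label{sec5.1}
Given $k$, choose $i$ with $q_i(k+1)-q_i(k)=\Delta_k$. If $k$ is successful
and $Z_k\geq1$, then by (\ref{2.3}) we have $T^{q_i(k)}\om^i\in A^{(m)}$ with
$m=\max(r,\Delta_k)$. So (\ref{3.2}) gives
$\|h_k-p^\ell(z-1)\|\leq4p^\ell\Phi(m)$. Since $|Np^\ell-t|\leq p^\ell$,
\begin{equation}\label{5.1}
d_{TV}(\nu_N^A,P_t)\leq Cp^\ell\Big(1+\sum_{k=1}^N
\Phi\big(\max(\pi(A),\Delta_k)\big)\Big).
\end{equation}
Together with (\ref{2.5}) this proves (\ref{2.6}).

The sequence $\pi(A_n^\om)$ is nondecreasing. If it is bounded, then it is
eventually equal to some $d$, and $T^d\om=\om$. So the right hand side of
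(\ref{5.1}) tends to zero for $A=A_n^\om$ with nonperiodic $\om$. If
$\Delta_k\to\infty$, it tends to zero for every $\om$, because the Ces\`aro
means of $\Phi(\Delta_k)$ do. As (\ref{5.1}) uses no assumption on $g$, the
convergence assertions follow under the conditions of either Theorem
\ref{thm2.1} or Theorem \ref{thm2.4}. \qed

\subsection{Proof of Corollary \ref{cor2.3}}
The divisibility condition in (\ref{2.3}) now says that $\ka$ divides $l-k$.
Thus clusters are arithmetic progressions with difference $\ka$. For any $N$
and $k+j\ka\leq N$, the indices $k,k+\ka,\dots,k+j\ka$ lie in one cluster with
probability $p^\ell u_j$. If also $k>\ka$ and $j\geq1$, then by inclusion and
exclusion $\{k,k+\ka,\dots,k+(j-1)\ka\}$ is a cluster with probability
$p^\ell(u_{j-1}-2u_j+u_{j+1})$. Since $u_j$ does not depend on $N$, all second
differences are nonnegative. By (\ref{3.2}), $u_j\leq\Phi(j\ka)$. Hence
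\[
m_0(1-u_1)\geq1-u_{m_0}\geq3/4,
\]
which bounds $\rho_A$ away from 1.

Let $N=[tp^{-\ell}]$, and let $Z$ be an $\bbN$-valued random variable with
$\bbP\{Z\geq j\}=u_j$. Given that $k$ is successful, $Z_k$ is distributed as
$\min(Z,[(N-k)/\ka])$. Therefore
\[
\|h_k-p^\ell(z-1)\bbE z^Z\|\leq4p^\ell\Phi(N-k+1).
\]
Summing over $k$, we obtain
\[
\Big\|\sum_{k=1}^Nh_k-t(z-1)\bbE z^Z\Big\|\leq C\big(np^\ell+\Phi(n)\big)
\leq C\Phi(n/2).
\]
Since $(z-1)\bbE z^Z=\sum_{j\geq1}(u_{j-1}-2u_j+u_{j+1})(z^j-1)$, the
approximation follows from Theorem \ref{thm2.1}. Setting $z=0$ gives
(\ref{2.7}), because $\{p^\ell\tau_A>t\}=\{S_N^A=0\}$. \qed

\section{Counterexamples}\label{sec6}

\subsection{Proof of Theorem \ref{thm2.5}}
We start from fair coin tosses and erase a letter when it would complete a
multiple return. If the gaps are sublinear, the past predicts so few erasures
that $\phi$-mixing survives.

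Let $M_0=0$ and choose integers $M_1<M_2<\cdots$ as follows. Given $M_j$,
define the integer $n_j$ and $p_j=2^{-n_j}$ by
$(2/p_j)^\ell\leq M_j<(4/p_j)^\ell$, and put
\[
H_j=\max(\lceil G(M_j)\rceil,n_j),\qquad
L_j=2^{\ell+2}H_jp_j^{\ell-1},\qquad\eta_j=H_j/M_j+M_j^{-1/\ell}.
\]
By the assumption on $G$ we can choose the $M_j$ successively so that
\[
2\leq n_1<n_2<\cdots,\qquad M_{j-1}p_j\leq1/4,\qquad\eta_{j+1}\leq\eta_j/2.
\]
Set $q_i(k)=k+(i-1)H_j$ for $M_{j-1}<k\leq M_j$. These functions are strictly
increasing, and (\ref{2.2}) holds with $g\geq G$.

Let $\xi_x$, $x\in\bbZ$, be independent and uniform on $\{0,1\}$. Let $Y_x^j$
indicate that $\xi_{x-n_j+1}\dots\xi_x$ is the word $10\dots0$. This word does
not overlap itself. So for fixed $j$ a product of $v$ variables $Y^j_x$ at
distinct sites has expectation $0$ or $p_j^v$. Put
$V_x^j=\prod_{i=1}^{\ell-1}Y^j_{x-iH_j}$. Call the site $x$
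\emph{$j$-exposed} if
\[
V_x^j=1\quad\mbox{and}\quad\sum_{x-H_j<y<x}V_y^j\leq L_j,
\]
and \emph{$j$-erased} if in addition $Y_x^j=1$. Any $H_j$ consecutive sites
contain at most $L_j+1$ sites which are $j$-exposed. Whether $x$ is
$j$-exposed depends only on the $\xi_y$ with $x-(\ell+1)H_j<y\leq x-H_j$.

Put $\om_x=*$ if $x$ is $j$-erased for some $j$, and $\om_x=\xi_x$ otherwise.
Let $\bbP$ be the law of this stationary process on $\{0,1,*\}$, and let
$a=(1,0,0,\dots)$. We use the letter $\bbP$ for events involving $\xi$ as
well.

\emph{The mixing rate.} For $x\geq1$ define $\om_x'$ like $\om_x$, but using
only those $j$ for which $(\ell+1)H_j\leq x$. Then $\om'$ is independent of
$\xi_{\leq0}=(\xi_y)_{y\leq0}$, which determines $(\om_y)_{y\leq0}$. Hence
$\phi_m\leq2\|\bbP(E_m|\xi_{\leq0})\|_\infty$, where $E_m$ is the event that
$\om_x\neq\om'_x$ for some $x>m$.

On $E_m$ there are $j$ and a $j$-erased site $x$ with $m<x<(\ell+1)H_j$. If
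$x<n_j$, this forces $\xi_1=\dots=\xi_m=0$. If $x\geq n_j$, then $Y_x^j$ is
independent of $(\xi_y)_{y\leq x-n_j}$, and these variables determine both
$\xi_{\leq0}$ and whether $x$ is $j$-exposed. Consequently,
\[
\bbP(E_m|\xi_{\leq0})\leq2^{-m}+\sum_{j\geq j(m)}(\ell+1)(L_j+1)p_j\leq
2^{-m}+C\eta_{j(m)},
\]
where $j(m)$ is the least $j$ with $(\ell+1)H_j>m$. Thus $\phi_m\to0$. If
$G(k)=k^\al$ and $\al\gam\leq\min(1/\ell,1-\al)$, then $H_j\leq CM_j^\al$ and
$\eta_j\leq CM_j^{-\al\gam}\leq CH_j^{-\gam}$. So in this case
$\phi_m=O(m^{-\gam})$.

\emph{The measure of $A=A^a_{n_j}$.} Suppose that
$\xi_0\dots\xi_{n_j-1}=10\dots0$. A site $x\in[0,n_j)$ can then be $i$-erased
only if $x=n_i-1$ and $V^i_x=1$. The latter event depends only on the $\xi_y$
with $y<0$, and its probability is $p_i^{\ell-1}\leq p_i$. As
$\sum_ip_i\leq1/2$, we obtain $p_j/2\leq\bbP(A)\leq p_j$. In particular,
$a\in\Om_\bbP$ and $N\leq(2/p_j)^\ell\leq M_j$.

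\emph{The number of returns.} Let $M_{j-1}<k\leq N$ and $x=q_\ell(k)+n_j-1$.
If $X_k=1$, then $Y^j_xV_x^j=1$ and $x$ is not $j$-erased, so that
$\sum_{x-H_j<y<x}V_y^j>L_j$. For such $y$ the product $Y_x^jV_x^jV_y^j$
involves $2\ell-1$ distinct sites. Hence by Markov's inequality
\[
\bbE X_k\leq H_jp_j^{2\ell-1}/L_j=2^{-\ell-2}p_j^\ell.
\]
It follows that $\bbE S^A_N\leq M_{j-1}p_j+1/4\leq1/2$ for every $j$, which
proves (\ref{2.8}). \qed

\subsection{Proof of Proposition \ref{prop2.7}}
Put $L_j=j^{\ell+1}$. Choose $v_j>0$, $j\geq1$, decreasing so fast that
\[
\sum_jv_jL_j\leq\frac14,\qquad\sum_{i>j}v_iL_i\leq v_j^{\ell+1},\qquad
2\sum_{j:\,L_j>m}v_jL_j\leq b_m\quad\mbox{for all }j\mbox{ and }m.
\]
Independently at each $x\in\bbZ$, place a mark of level $j$ with probability
$v_j$, and no mark with the remaining probability. A mark of level $j$ at $x$
covers $[x,x+L_j)$ and proposes there the word $1,2,\dots,j$ repeated $j^\ell$
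times. Almost surely each site is covered by finitely many marks. Let $\om_y$
be the letter proposed by the covering mark of the highest level, the latest
one in case of a tie, and let $\om_y=0$ if $y$ is not covered. Let $\bbP$ be
the law of $\om$ and $a=(1,2,3,\dots)$.

The sequence built from the marks at positive sites alone is independent of
$(\om_y)_{y\leq0}$. It agrees with $\om$ on $(m,\infty)$ outside an event of
probability at most $\sum_{j:L_j>m}v_jL_j$. Hence $\beta_m\leq b_m$.

The cylinder $A=A_n^a$ occurs if there is a mark of level $n$ at $-sn$ for
some $0\leq s<n^\ell$, and no other mark of level at least $n$ covers a site
of $[0,n)$. These $n^\ell$ events are disjoint, and each has probability at
least $v_n/2$. Hence $a\in\Om_\bbP$ and $N\leq t2^\ell(n^\ell v_n)^{-\ell}$.

The probability that a mark of level greater than $n$ covers a site of
$[0,\ell N+n]$ is at most $\sum_{i>n}v_i(L_i+\ell N+n)$, which tends to zero.
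Suppose that there is no such mark, and that $X_k=1$ for some $k\leq N$ with
$sL_n<k\leq(s+1)L_n$. Since the letter $n$ stands at each site $ik+n-1$, each
of the intervals
\[
\big((is-1)L_n,\ (is+i+1)L_n\big],\qquad i=1,\dots,\ell,
\]
contains a mark of level $n$. For $s\geq\ell+2$ these intervals are disjoint.
Summing over $s$, we obtain
\[
\bbP\{S_N^A\geq1\}\leq o(1)+CL_nv_n+\frac N{L_n}(CL_nv_n)^\ell
\leq o(1)+\frac Cn,
\]
which tends to zero. \qed

\end{document}
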